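\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\inn}[1]{\left\langle #1\right\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Operator-valued maximal inequalities]{Operator-valued maximal
inequalities on non-amenable groups and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

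\begin{abstract}
We study ball averages of functions with values in a semifinite von Neumann
algebra, on spaces of exponential volume growth. We prove the noncommutative
weak-type $(1,1)$ maximal inequality on every symmetric space of non-compact
type, on every lattice acting on such a space, on every non-elementary
hyperbolic group with any word metric, and on every finitely generated
non-amenable group with the Green metric of a random walk.

For integer radii we prove more: the distribution functions of the averages
are summable over the radii. The maximal inequality therefore holds in its
one-sided form, which is known to fail for noncommutative martingales and
ergodic averages. We show that the one-sided inequality fails on every
infinite amenable group, for every sequence of averages whose weights tend
uniformly to zero. It thus characterizes non-amenability.
\end{abstract}

\maketitle

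\section{Ball averages of operator-valued functions}

\subsection{Introduction}
Let $(X,d,m)$ be a proper metric space with a Radon measure, in which the
measure $V(r)$ of the closed ball $B(x,r)$ does not depend on $x$. Let $\cM$ be
a von Neumann algebra with separable predual and a normal faithful semifinite
trace $\tau$. The basic example is a matrix algebra with its usual trace. Put
$$\cN=L^\infty(X)\,\overline\otimes\,\cM,\qquad \varphi=\int_X dm\otimes\tau ,$$
so that $L^p(\cN)=L^p(X;L^p(\cM))$ for $p<\infty$. The ball averages are
$$A_rf(x)=\frac1{V(r)}\int_{B(x,r)}f(y)\,dm(y).$$

A family of operators has no supremum in general, so a maximal inequality
has to be phrased in terms of a projection playing the role of the
complement of the exceptional set. For a measurable operator $a$ write
$$D(a;\lambda)=\varphi\big(1_{(\lambda,\infty)}(\abs a)\big).$$

\begin{definition}\label{def}
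A family of operators $(T_i)$ satisfies
\begin{enumerate}
\item the {\bf weak-type $(1,1)$ inequality}, if for all $f\in L^1(\cN)$ and
$\lambda>0$ there is a projection $Q\in\cN$ with
$$\varphi(1-Q)\le C\norm f_1/\lambda,\qquad
\sup_i\norm{Q\,(T_if)\,Q}_\infty\le\lambda\,;$$
\item the {\bf one-sided weak-type $(p,p)$ inequality}, if for all
$f\in L^p(\cN)$ and $\lambda>0$ there is a projection $Q\in\cN$ with
$$\varphi(1-Q)\le C\norm f_p^p/\lambda^p,\qquad
\sup_i\norm{(T_if)\,Q}_\infty\le\lambda\,;$$
\item the {\bf summed inequality}, if the family is countable and for all
$f\in L^1(\cN)$ and $\lambda>0$
$$\sum_i D(T_if;\lambda)\le C\norm f_1/\lambda .$$
\end{enumerate}
In each case $C$ is required to be independent of $(\cM,\tau)$.
\end{definition}

For scalar functions and $p=1$, the first two conditions both reduce to the
classical inequality. For matrices they differ, since the second also
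controls the off-diagonal corner $(1-Q)(T_if)Q$. The summed inequality implies
both: take $Q=\bigwedge_i1_{[0,\lambda]}(\abs{T_if})$.

\medskip
{\bf The operator-valued Hardy--Littlewood problem.}
Do the ball averages on a symmetric space of non-compact type, or on a
non-amenable group, satisfy the weak-type $(1,1)$ inequality for
operator-valued functions? On which groups can the inequality be made
one-sided?

\subsection{Earlier work}

\subsection*{I. Scalar functions on spaces of exponential growth}
Str\"omberg \cite{St81} proved the weak-type $(1,1)$ inequality on all
symmetric spaces of non-compact type. On regular trees it was proved by
Rochberg and Taibleson \cite{RT91}, using the Green function of the simple
random walk. Comparison with Green functions was also used on hyperbolic
spaces, see \cite{Li13}. Naor and Tao \cite{NT10} gave a different proof for
trees, which yields the scalar summed inequality. Fujiwara and Nevo
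\cite{FN25} extended their method to word metrics on hyperbolic groups, and
obtained bounds with a logarithmic loss for lattices in semisimple groups
and for several other families.

\subsection*{II. Operator-valued functions}
The first noncommutative weak-type inequalities were those of Cuculescu
\cite{Cu71} for martingales and Yeadon \cite{Ye77} for ergodic averages. Junge
and Xu \cite{JX07} developed the $L^p$ theory. The inequality for ball averages
is due to Mei \cite{Me07} on Euclidean space, and to Hong, Liao and Wang
\cite{HLW21} on doubling metric measure spaces. Cadilhac and Wang \cite{CW22}
treated suitable F\o lner sequences in amenable groups, and Hong, Wang, Wang
and Xu \cite{HWWX26} treated convolution kernels on $\R^n$ satisfying a
H\"ormander condition. These results rest on martingale or
Calder\'on--Zygmund decompositions. We know of no operator-valued endpoint
estimate for ball averages on a non-amenable space, even for the regular tree
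or the hyperbolic plane.

\subsection*{III. One-sided inequalities}
One-sided estimates are what is needed to prove almost uniform convergence,
as opposed to its bilateral variant. For martingales they hold when $p\ge2$,
and for $p<2$ on the row or column Hardy spaces, see Hong, Junge and Parcet
\cite{HJP16}. Hong and Ricard \cite{HR24} showed that almost uniform
convergence fails in $L^p$ for $1\le p<2$, both for martingales and for
ergodic averages. Thus the basic examples of the theory do not satisfy a
one-sided inequality at $p=1$.

\subsection{Main results}
We prove the summed inequality for the averages $A_r$, $r=1,2,\dots$, in the
following cases.
\begin{enumerate}
\item {\bf Any finitely generated non-amenable group}, with the rounded Green
metric of a symmetric random walk (Theorem \ref{green}). This metric is
bi-Lipschitz equivalent to a word metric. We have not found even the scalar
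case of this result in the literature.
\item {\bf Symmetric spaces of non-compact type}, of any rank, and {\bf their
lattices} (Theorems \ref{symm} and \ref{lattice}). On the symmetric space,
the weak-type $(1,1)$ inequality holds for all real $r>0$.
\item {\bf Non-elementary hyperbolic groups}, with any word metric
(Theorem \ref{hyp}).
\end{enumerate}
In the opposite direction, Theorem \ref{amen} rules out one-sided inequalities
with $p<2$ on amenable groups. Together with (1), this gives a
characterization of amenability (Corollary \ref{char}).

Cases (1) and (2) follow from a single energy estimate. We cut the Green
kernel into pieces indexed by the radius, using a slowly varying partition of
unity. Each piece satisfies the Poisson equation up to a flux between
neighboring radii, and the spectral gap absorbs this flux. No covering or
stopping-time argument is involved. Case (3) adapts the method of
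\cite{NT10} and \cite{FN25}.

\subsection{Distribution functions and order}
Letters $c,C$ denote positive constants independent of $\cM$, $f$, $r$ and
$\lambda$. We use the following standard facts \cite{FK86}:
\begin{equation}\label{dist}
\begin{gathered}
D(a+b;s+t)\le D(a;s)+D(b;t)\qquad(s,t\ge0),\\
0\le a\le b\ \Longrightarrow\ D(a;t)\le D(b;t).
\end{gathered}
\end{equation}
Every $f\in L^1(\cN)$ can be written as $f_1-f_2+i(f_3-f_4)$ with $f_k\ge0$ and
$\sum\norm{f_k}_1\le2\norm f_1$. So it suffices to prove any of the weak-type
$(1,1)$ statements above for $f\ge0$ and, by homogeneity, for $\lambda=1$.

An integral operator with a non-negative scalar kernel preserves
positivity. If $\abs k\le k'$ for real kernels $k,k'$, then the corresponding
operators satisfy $\pm Kf\le K'f$ for $f\ge0$. Since $L^2(\cM)$ is a Hilbert
space, a bounded operator on $L^2(X)$ acts on $L^2(\cN)$ with the same norm. We
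write $\inn{a,b}=\varphi(ab)$ for self-adjoint $a,b\in L^2(\cN)$. This is
non-negative when $a,b\ge0$.

Throughout, $\psi(t)=t/(1+t)$. Since $\psi(a)=1-(1+a)^{-1}$, the function
$\psi$ is operator monotone on $[0,\infty)$.

\begin{lem}\label{order}
\begin{enumerate}
\item Let $a,a',b,b'\in L^2(\cN)$ be self-adjoint, with $\pm a\le a'$ and
$\pm b\le b'$. Then $\abs{\inn{a,b}}\le\inn{a',b'}$. In particular
$\norm a_2\le\norm{a'}_2$.
\item For positive $a,b\in L^2(\cM)$,
$$\tau\big((a-b)(\psi(a)-\psi(b))\big)\ge\norm{\psi(a)-\psi(b)}_2^2 .$$
\end{enumerate}
\end{lem}

\begin{proof}
For (1), expand $\inn{a'+a,\,b'\mp b}+\inn{a'-a,\,b'\pm b}\ge0$.
For (2), the map $Th=(1+a)^{-1}h(1+b)^{-1}$ on $L^2(\cM)$ is a product of two
commuting positive contractions, so $T\ge T^2$. The resolvent identity gives
$\psi(a)-\psi(b)=T(a-b)$, and the claim follows.
\end{proof}

\section{An energy estimate for localized Green kernels}

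\begin{definition}\label{greendef}
A {\bf Green pair} on $X$ consists of a Markov kernel $P(x,dz)$ and a
measurable function $g\ge0$ on $X\times X$ with the following properties.
\begin{enumerate}
\item The measure $P(x,dz)\,dm(x)$ is symmetric, and there is $R\ge1$ such that
$P(x,\cdot)$ is supported in $B(x,R)$ for all $x$.
\item The norm $\theta$ of $P$ on $L^2(X)$ is less than $1$.
\item The integral operator $\cG$ with kernel $g$ is bounded on $L^2(X)$.
\item The kernel $\kappa(x,y)=g(x,y)-\int P(x,dz)\,g(z,y)$ is non-negative
almost everywhere, and $\int\kappa(x,y)\,dm(x)\le L<\infty$ for all $y$.
\end{enumerate}
\end{definition}

Fix a Green pair and a number $\delta$ with $0<\delta\le(1-\theta)/(8R)$. For
$r\in\Z$ and $t\in\R$ put
$$w(s)=\frac\delta2e^{-\delta\abs s},\qquad
\Omega_r(t)=\int_{-\infty}^{t-r}w(s)\,ds,\qquad
\omega_r=\Omega_r-\Omega_{r+1}.$$
Since $\log w$ is $\delta$-Lipschitz,
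\begin{equation}\label{weights}
\sum_{r\in\Z}\omega_r=1,\qquad
e^{-\delta}\omega_r\le\omega_{r-1}\le e^{\delta}\omega_r,\qquad
\omega_r(t)\ge e^{-\delta}w(t-r).
\end{equation}
Moreover $\delta(R+1)\le1/4$, so for $\abs{t-t'}\le R$
\begin{equation}\label{Omega}
\abs{\Omega_r(t)-\Omega_r(t')}\le Re^{\delta R}\,w(t-r)\le2R\,\omega_r(t).
\end{equation}

In the next proposition we test an equation with $L^1$ data against a bounded
function of its solution. This is a classical device in elliptic theory, see
\cite{BG89}. The additional point is that it can be applied to all radii at
once.

\begin{prop}[Energy estimate]\label{energy}
For a positive $f\in L^1(\cN)\cap L^2(\cN)$ and $r\in\Z$, let
$$u_r(x)=\int g(x,y)\,\omega_r(d(x,y))\,f(y)\,dm(y).$$
Then
$$\sum_{r\in\Z}\norm{\psi(u_r)}_2^2\le\frac{2L}{1-\theta}\norm f_1,
\qquad
\sum_{r\in\Z}D(u_r;1)\le\frac{8L}{1-\theta}\norm f_1 .$$
\end{prop}

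\begin{proof}
The second inequality follows from the first, since $\psi\ge1/2$ on
$[1,\infty)$. Put $a_r=\psi(u_r)$, so that $0\le a_r\le1$ and $a_r\le u_r$. The
$u_r$ are positive, and any finite sum of them is at most $\cG f$. As
$\inn{u_r,u_s}\ge0$, Lemma \ref{order}(1) gives
\begin{equation}\label{apriori}
\sum_r\norm{a_r}_2^2\le\sum_r\norm{u_r}_2^2\le\norm{\cG f}_2^2<\infty .
\end{equation}

{\it I) The equation for $u_r$.} Define
\begin{align*}
k_r(x)&=\int\kappa(x,y)\,\omega_r(d(x,y))\,f(y)\,dm(y),\\
J_r(x)&=\iint P(x,dz)\,g(z,y)
\big[\Omega_r(d(x,y))-\Omega_r(d(z,y))\big]f(y)\,dm(y).
\end{align*}
We have $\int P(x,dz)g(z,y)=g(x,y)-\kappa(x,y)$ and
$\Omega_r-\Omega_{r+1}=\omega_r$. Hence $J_r-J_{r+1}=(u_r-k_r)-Pu_r$, that is,
\begin{equation}\label{poisson}
(I-P)u_r=k_r+J_r-J_{r+1}.
\end{equation}
In the integral defining $J_r$ we have $\abs{d(x,y)-d(z,y)}\le R$. By
\eqref{Omega} and $\kappa\ge0$, the scalar kernel of the map $f\mapsto J_r$ is
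bounded in absolute value by $2R\,g(x,y)\,\omega_r(d(x,y))$. Therefore
\begin{equation}\label{flux}
\pm J_r\le2R\,u_r .
\end{equation}
Also $0\le k_r\le u_r$. So by \eqref{apriori} and Lemma \ref{order}(1), all the
sequences in \eqref{poisson} are square summable in $L^2(\cN)$. Pairing
\eqref{poisson} with $a_r$ and summing by parts, we get
\begin{equation}\label{pairing}
\sum_r\inn{(I-P)u_r,a_r}=\sum_r\inn{k_r,a_r}+\sum_r\inn{J_r,a_r-a_{r-1}} .
\end{equation}

{\it II) The left-hand side.} Since $P$ is symmetric and Markov,
$$\inn{(I-P)u,a}=\frac12\iint\tau\big((u(x)-u(z))(a(x)-a(z))\big)\,P(x,dz)\,dm(x)$$
for self-adjoint $u,a\in L^2(\cN)$. Lemma \ref{order}(2) then gives
$$\inn{(I-P)u_r,a_r}\ge\inn{(I-P)a_r,a_r}\ge(1-\theta)\norm{a_r}_2^2 .$$

{\it III) The source term.} Since $k_r\ge0$, $a_r\le1$ and $\sum_r\omega_r=1$,
$$\sum_r\inn{k_r,a_r}\le\sum_r\varphi(k_r)
=\iint\kappa(x,y)\,\tau(f(y))\,dm(x)\,dm(y)\le L\norm f_1 .$$

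{\it IV) The flux term.} By \eqref{weights},
$e^{-\delta}u_r\le u_{r-1}\le e^{\delta}u_r$. Operator monotonicity gives
$$\psi(e^{-\delta}u_r)\le a_{r-1}\le\psi(e^{\delta}u_r).$$
For $t\ge0$, both $\psi(e^\delta t)-\psi(t)$ and $\psi(t)-\psi(e^{-\delta}t)$
are at most $(e^\delta-1)\,t(1+t)^{-2}$, and $e^\delta-1\le2\delta$. Applying
these scalar bounds to the single operator $u_r$, we obtain
$$\pm(a_r-a_{r-1})\le2\delta\,u_r(1+u_r)^{-2}.$$
Together with \eqref{flux} and Lemma \ref{order}(1), this yields
$$\abs{\inn{J_r,a_r-a_{r-1}}}\le4R\delta\,\varphi\big(u_r^2(1+u_r)^{-2}\big)
=4R\delta\norm{a_r}_2^2\le\frac{1-\theta}2\norm{a_r}_2^2 .$$

Insert the last three estimates in \eqref{pairing}. By \eqref{apriori} the
flux term can be moved to the left-hand side, and the proposition follows.
\end{proof}

\section{The summed inequality for ball averages}

\begin{thm}[Main theorem: Green kernel criterion]\label{main}
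Suppose that $X$ carries a Green pair $(P,g)$, and that for some $c>0$
\begin{align}
V(r)&\ge c\,e^{c(r-t)}\,V(t)&&\text{for }r\ge t\ge1,\label{growth}\\
g(x,y)&\ge c\,V\big(\max\set{1,d(x,y)}\big)^{-1}&&\text{almost everywhere.}
\label{lower}
\end{align}
Then the averages $A_r$, $r=1,2,\dots$, satisfy the summed inequality, and
hence the one-sided weak-type $(1,1)$ inequality.
\end{thm}

\begin{proof}
Take $\delta=\min\set{c,(1-\theta)/(8R)}$. Let $r\ge1$ be an integer, and let
$t=d(x,y)\le r$. By \eqref{growth}, \eqref{lower} and \eqref{weights},
$$\frac1{V(r)}\le\frac{C\,e^{-c(r-t)}}{V(\max\set{1,t})}
\le C'\,g(x,y)\,\omega_r(t).$$
Thus $0\le A_rf\le C'u_r$ for positive $f\in L^1(\cN)\cap L^2(\cN)$.
Proposition \ref{energy}, \eqref{dist} and homogeneity give the summed
inequality for such $f$.

For a general positive $f\in L^1(\cN)$, let $f_n=f\,1_{[0,n]}(f)$. Each $A_r$ is
a contraction on $L^1(\cN)$, so
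$$\sum_{r=1}^N D(A_rf;2\lambda)\le\frac C\lambda\norm f_1
+\frac N\lambda\norm{f-f_n}_1 .$$
Now let $n\to\infty$, and then $N\to\infty$.
\end{proof}

\begin{remark}
The weak-type $(1,1)$ inequality in Definition \ref{def}(1) does not need the
localization. For that one can test the equation for $\cG f$ against
$\psi(\cG f)$ and use $A_rf\le C\,\cG f$. This argument does not give the
one-sided inequality, since $0\le a\le b$ does not imply a bound for
$\norm{aQ}_\infty$ in terms of $\norm{bQ}_\infty$.
\end{remark}

\begin{remark}
The summed inequality implies the one-sided weak-type $(p,p)$ inequality for
$1<p<\infty$: apply it to $f\,1_{(\lambda/2,\infty)}(\abs f)$ at height
$\lambda/2$. The strong maximal inequality in $L^p(\cN;\ell_\infty)$ follows
from the interpolation theorem \cite[Thm.~3.1]{JX07}.
\end{remark}

\section{Non-amenable groups and the Green metric}

Let $\Gamma$ be a finitely generated non-amenable group, with identity $o$ and
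counting measure. Let $\mu$ be a symmetric probability measure whose support
$S$ is finite and generates $\Gamma$. Put
$$P(x,z)=\mu(x^{-1}z),\qquad g(x,y)=\sum_{n\ge0}\mu^{*n}(x^{-1}y).$$
By Kesten's theorem \cite{Ke59}, the norm $\theta$ of $P$ on $\ell^2(\Gamma)$ is
less than $1$. The ratio $g(x,y)/g(o,o)$ is the probability that the random
walk started at $x$ ever visits $y$. Blach\`ere and Brofferio
\cite[Lemma 2.1]{BB07} showed that
$$d_\mu(x,y)=\log\frac{g(o,o)}{g(x,y)}$$
is a left-invariant metric, now called the Green metric. Its ceiling
$d=\lceil d_\mu\rceil$ is again a left-invariant metric. The two metrics have
the same balls $B_r=B(o,r)$ of integer radius. Let $R=\max_{s\in S}d(o,s)$.

The first assertion and the lower bound in the next lemma are in
\cite[\S2]{BB07}. The upper bound appears there with an additional factor
of $r$.

\begin{lem}\label{volume}
The metric $d$ is bi-Lipschitz equivalent to the word metric of $S$, and for
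every integer $r\ge0$
$$e^{r-R}\le\abs{B_r}\le\frac{e^r}{1-\theta}.$$
\end{lem}

\begin{proof}
The triangle inequality gives $d(o,x)\le R\abs x_S$. In the other direction,
$g(o,x)\le\sum_{n\ge\abs x_S}\theta^n$, so $d(o,x)\ge c\abs x_S-C$. Since
$d(o,x)\ge1$ for $x\ne o$, the two metrics are bi-Lipschitz equivalent.

The lower bound is trivial for $r<R$. For $r\ge R$, the walk started at $o$
almost surely leaves the finite set $B_{r-R}$, and at its first exit it is in
$B_r\setminus B_{r-R}$. Each point of this set is visited with probability at
most $e^{-(r-R)}$. Hence $1\le\abs{B_r}e^{-(r-R)}$.

For the upper bound, let $h=g(o,\cdot)\in\ell^2(\Gamma)$, so that
$(I-P)h=1_{\set o}$. Put $t=e^{-r}$ and $a=\min\set{h,t}$. We have
$$(h(x)-h(z))(a(x)-a(z))\ge(a(x)-a(z))^2\qquad\text{for all }x,z,$$
and therefore
$$(1-\theta)\norm a_2^2\le\inn{(I-P)a,a}\le\inn{(I-P)h,a}=a(o)\le t .$$
Since $g(o,o)\ge1$, we have $a=t$ on $B_r$. Thus $(1-\theta)t^2\abs{B_r}\le t$.
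\end{proof}

\begin{thm}[Non-amenable groups]\label{green}
Let $\Gamma$ be a finitely generated non-amenable group, and let
$d=\lceil d_\mu\rceil$ be as above. The ball averages $A_r$, $r=1,2,\dots$,
satisfy the summed inequality, and hence the one-sided weak-type $(1,1)$
inequality.
\end{thm}

\begin{proof}
Here $\cG=(I-P)^{-1}$ and $\kappa$ is the identity kernel, so $(P,g)$ is a
Green pair with $L=1$. Lemma \ref{volume} gives \eqref{growth}. It also gives
\eqref{lower}, because $g(x,y)\ge e^{-d(x,y)}$. Now apply Theorem \ref{main}.
\end{proof}

\section{Amenable groups}

For a probability measure $\nu$ on $\Gamma$, write
$T_\nu f(x)=\sum_y\nu(y)f(xy)$. The next theorem extends the negative results
of \cite{HR24} to arbitrary averages on amenable groups.

\begin{thm}[Amenable groups]\label{amen}
Let $\Gamma$ be a countably infinite amenable group, and let $\nu_n$ be
probability measures on $\Gamma$ with $\norm{\nu_n}_\infty\to0$. For
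$1\le p<2$, the family $(T_{\nu_n})$ does not satisfy the one-sided weak-type
$(p,p)$ inequality. The failure occurs already for finitely supported
matrix-valued functions, when the size of the matrices is unrestricted.
\end{thm}

\begin{proof}
Suppose the inequality holds for such functions, with constant $C$. Fix an
integer $k\ge2$, and put $\varepsilon=1/(12\sqrt k)$. Let $\pi$ be the left
regular representation of $\Gamma$.

{\it I) A vector whose averages move in $k-1$ orthogonal directions.} For
finitely supported $\xi$ we have
$$\norm{\pi(\nu_n)\xi}_2\le\norm\xi_1\norm{\nu_n}_\infty^{1/2}\to0 .$$
By amenability, $\pi$ has finitely supported almost invariant unit vectors.
Choosing them in the order $\xi_1,n_1,\xi_2,n_2,\dots$, we find finitely
supported unit vectors $\xi_1,\dots,\xi_k$ and indices $n_1,\dots,n_k$ such that
$$\norm{\pi(\nu_{n_j})\xi_i}_2\le\varepsilon\quad(i\le j),\qquad
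\norm{\pi(\nu_{n_j})\xi_i-\xi_i}_2\le\varepsilon\quad(i>j).$$
Let $\pi$ act diagonally on $\cH=\ell^2(\Gamma)^k$. Let $\eta_i\in\cH$ be the
vector with $\xi_i$ in the $i$-th place and zeros elsewhere, so that the
$\eta_i$ are orthonormal. Put
$$v=k^{-1/2}\sum_{i=1}^k\eta_i,\qquad v_j=k^{-1/2}\sum_{i>j}\eta_i .$$
Then $\norm v=1$ and $\norm{\pi(\nu_{n_j})v-v_j}\le\varepsilon$ for $1\le j\le k$.

{\it II) The test function.} Choose a finite set $W\subset\Gamma$ with
$\nu_{n_j}(W)\ge1-\varepsilon$ for all $j\le k$. By amenability there is a
non-empty finite set $\Phi$ such that $\Phi'=\set{x\in\Phi: xW\subset\Phi}$ has
at least $\abs\Phi/2$ elements. For $x\in\Phi$, let $f(x)$ be the rank-one
operator
$$f(x)\zeta=\inn{\zeta,\pi(x)v}\,v\qquad(\zeta\in\cH),$$
and let $f=0$ off $\Phi$. Then $\norm f_p^p=\abs\Phi$.

The function $f$ takes values in the matrix algebra of a finite-dimensional
subspace of $\cH$. Apply the assumed inequality in this algebra with
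$\lambda=\varepsilon$, and extend each of the resulting projections by the
identity on the orthogonal complement. We obtain projections $Q(x)$ on $\cH$
with
\begin{equation}\label{assumed}
\sum_x\Tr(1-Q(x))\le C\,12^pk^{p/2}\abs\Phi,\qquad
\norm{T_{\nu_{n_j}}f(x)\,Q(x)}\le\varepsilon .
\end{equation}

{\it III) The contradiction.} For $x\in\Phi'$, the operator
$T_{\nu_{n_j}}f(x)$ is within $2\varepsilon$ in norm of the operator
$\zeta\mapsto\inn{\zeta,\pi(x)v_j}v$. Hence
$\norm{Q(x)\pi(x)v_j}\le3\varepsilon$ for $1\le j\le k$. Since
$\eta_j=\sqrt k\,(v_{j-1}-v_j)$, it follows that
$$\norm{Q(x)\pi(x)\eta_j}\le6\varepsilon\sqrt k=\tfrac12\qquad(2\le j\le k).$$
The vectors $\pi(x)\eta_j$ are orthonormal, so
$\Tr(1-Q(x))\ge\frac34(k-1)$ for each $x\in\Phi'$. Comparing with
\eqref{assumed} gives $\frac38(k-1)\le C\,12^pk^{p/2}$. This is false for
large $k$, as $p<2$.
\end{proof}

\begin{cor}[Characterization of amenability]\label{char}
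For an infinite finitely generated group $\Gamma$, the following are
equivalent.
\begin{enumerate}
\item $\Gamma$ is non-amenable.
\item There is an integer-valued left-invariant metric on $\Gamma$,
bi-Lipschitz equivalent to a word metric, whose ball averages satisfy the
one-sided weak-type $(1,1)$ inequality.
\item For some $p\in[1,2)$ and some probability measures $\nu_n$ with
$\norm{\nu_n}_\infty\to0$, the family $(T_{\nu_n})$ satisfies the one-sided
weak-type $(p,p)$ inequality.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{volume} and Theorem \ref{green} show that (1) implies (2). Taking
$\nu_n$ uniform on the ball of radius $n$ shows that (2) implies (3). Theorem
\ref{amen} shows that (3) implies (1).
\end{proof}

The restriction $p<2$ cannot be dropped. We have
$\abs{A_rf}^2\le A_r(\abs f^2)$, so the weak-type $(1,1)$ inequality implies the
one-sided weak-type $(2,2)$ inequality. The former holds on $\Z$, for example
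by \cite{HLW21}.

\section{Symmetric spaces and lattice subgroups}

\subsection{Green function and volume estimates}
Let $G$ be a non-compact connected semisimple Lie group with finite center
and no compact factors, and let $K$ be a maximal compact subgroup. Give
$X=G/K$ the Riemannian metric defined by the Killing form, and put $o=K$.
We write $\ell$ for the rank, $\overline{\mathfrak a^+}$ for the closed positive
Weyl chamber, $\Sigma_0^+$ for the set of positive indivisible roots, and
$\rho$ for half the sum of the positive roots with multiplicities. Let $g$ be
the Green function of the Laplace--Beltrami operator $\Delta$.

We use three known facts. The first is the volume estimate \cite{St81,Kn97}
\begin{equation}\label{vol}
V(r)\asymp r^{(\ell-1)/2}e^{2\abs\rho r}\qquad(r\ge1).
\end{equation}
The second is the estimate of Anker and Ji \cite[Thm.~4.2.2]{AJ99}, combined
with the estimate of the Harish-Chandra function $\Xi$ in \cite{An87}. For
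$H\in\overline{\mathfrak a^+}$ with $\abs H\ge1$,
\begin{equation}\label{AJ}
g(o,\exp(H)o)\asymp\abs H^{-(\ell-1)/2}\,e^{-\abs\rho\abs H-\rho(H)}
\prod_{\alpha\in\Sigma_0^+}\frac{1+\alpha(H)}{\abs H}.
\end{equation}
The third is that convolution with a $K$-bi-invariant probability measure $\nu$
on $G$ has norm $\int\Xi\,d\nu$ on $L^2(X)$, see \cite{He70}. Recall that
$\Xi<1$ outside $K$.

\subsection{The maximal inequality on symmetric spaces}

\begin{thm}[Symmetric spaces]\label{symm}
On $X=G/K$, the averages $A_r$, $r=1,2,\dots$, satisfy the summed inequality.
The full family $A_r$, $r>0$, satisfies the weak-type $(1,1)$ inequality.
\end{thm}

\begin{proof}
{\it I) A Green pair.} Consider the diffusion with generator $\Delta$. Let
$P(x,\cdot)$ be its exit distribution from $B(x,1)$ when started at $x$. Let
$\kappa(x,\cdot)$ be the Dirichlet Green function of $B(x,1)$ with pole at $x$,
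extended by zero. The strong Markov property gives
$$g(x,y)=\kappa(x,y)+\int P(x,dz)\,g(z,y)\qquad(x\neq y).$$
Both $P$ and $\kappa$ are invariant under all isometries of $X$. Any two points
are exchanged by the geodesic symmetry at their midpoint, so both kernels are
symmetric. In particular $\int\kappa(x,y)\,dm(x)$ equals the mean exit time
from a unit ball, which is a finite constant.

The operator $P$ is convolution with a $K$-bi-invariant probability measure
whose support is disjoint from $K$. Its norm is therefore less than $1$.
Finally, $\cG=(-\Delta)^{-1}$ is bounded on $L^2(X)$, since the spectrum of
$-\Delta$ is $[\abs\rho^2,\infty)$. Thus $(P,g)$ is a Green pair with $R=1$.

{\it II) The hypotheses of Theorem \ref{main}.} Condition \eqref{growth} follows
from \eqref{vol}. For $d(x,y)\le1$, condition \eqref{lower} holds because $g$ is
bounded below there. For $d(x,y)\ge1$, by \eqref{vol} and \eqref{AJ} it suffices
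to show that
\begin{equation}\label{chamber}
e^{\abs\rho\abs H-\rho(H)}\prod_{\alpha\in\Sigma_0^+}\frac{1+\alpha(H)}{\abs H}
\ge c\qquad\big(H\in\overline{\mathfrak a^+},\ \abs H\ge1\big).
\end{equation}
The exponent is non-negative, and it vanishes only on the ray dual to $\rho$.
This ray lies in the open chamber. By compactness there is $\varepsilon>0$ such
that each $H$ satisfies one of the following:
$$\alpha(H)\ge\varepsilon\abs H\ \text{ for all }\alpha\in\Sigma_0^+,
\qquad\text{or}\qquad\abs\rho\abs H-\rho(H)\ge\varepsilon\abs H .$$
In the first case the product in \eqref{chamber} is bounded below. In the
second, the left-hand side is at least
$e^{\varepsilon\abs H}\abs H^{-\abs{\Sigma_0^+}}$. This proves
\eqref{chamber}, and Theorem \ref{main} gives the summed inequality.

{\it III) Real radii.} Let $f\ge0$. For $r\ge1$, \eqref{vol} gives
$0\le A_rf\le CA_{\lceil r\rceil}f$. So a projection which controls the integer
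radii controls all $r\ge1$ in the sense of Definition \ref{def}(1).

For $r\le1$ we use the weak-type $(1,1)$ inequality on doubling metric measure
spaces \cite[Thm.~4.1]{HLW21}. Take a maximal $1$-separated set $\set{x_j}$
and a Borel partition of $X$ into sets $E_j\subset B(x_j,1)$. The balls
$Y_j=B(x_j,2)$ have bounded overlap. With the induced metric and measure they
are mutually isometric doubling spaces. For $x\in E_j$ and $r\le1$, the average
$A_rf(x)$ is a ball average of $f|_{Y_j}$ in $Y_j$. Let $Q_j$ be the projection
given by \cite{HLW21} for $f|_{Y_j}$ at height $\lambda$. Then
$Q=\sum_j1_{E_j}Q_j$ controls all $r\le1$, and
$$\varphi(1-Q)\le\frac C\lambda\sum_j\norm{f1_{Y_j}}_1\le\frac{C'}\lambda\norm f_1 .$$
The infimum of the two projections controls all $r>0$.
\end{proof}

\subsection{The maximal inequality for lattice subgroups}

\begin{thm}[Lattices]\label{lattice}
Let $\Gamma$ be any lattice in $G$, and let
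$B_r=\set{\gamma\in\Gamma: d(o,\gamma o)\le r}$. The averages
$$A^\Gamma_rf(\gamma)=\frac1{\abs{B_r}}\sum_{\beta\in B_r}f(\gamma\beta),
\qquad r=1,2,\dots,$$
satisfy the summed inequality.
\end{thm}

\begin{proof}
The ratio $\abs{B_r}/V(r)$ converges to a positive constant, see \cite{GN12}.
By \eqref{vol}, it follows that $\abs{B_r}\ge cV(r+2)$ for $r\ge1$. Given
$f\ge0$ on $\Gamma$, define
$$F(x)=\sum_{\gamma\in\Gamma}1_{B(\gamma o,1)}(x)\,f(\gamma),$$
so that $\norm F_1=V(1)\norm f_1$. If $x\in B(\gamma o,1)$ and $\beta\in B_r$,
then $B(\gamma\beta o,1)\subset B(x,r+2)$. Therefore
$$A_{r+2}F(x)\ge c'A_r^\Gamma f(\gamma)\qquad(x\in B(\gamma o,1)).$$
A point of $X$ lies in $B(\gamma o,1)$ for at most $\abs{B_2}$ elements
$\gamma$. Apply \eqref{dist} in $\cM$, integrate over $B(\gamma o,1)$, and sum
over $\gamma$. This gives
$$V(1)\,D(A_r^\Gamma f;\lambda)\le\abs{B_2}\,D(A_{r+2}F;c'\lambda).$$
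Now sum over $r$ and use Theorem \ref{symm}.
\end{proof}

For scalar functions this removes the logarithmic loss in the bound of
\cite{FN25} for lattices. The scalar weak-type $(1,1)$ inequality can also be
deduced from \cite{St81} by the same thickening argument.

\section{Hyperbolic groups}

Let $\Gamma$ be a non-elementary hyperbolic group with identity $o$, and let
$d$ be the word metric of a finite symmetric generating set. Write
$\abs x=d(o,x)$. By Coornaert's theorem \cite{Co93} there is $q>1$ with
$\abs{B_r}\asymp q^r$. We have no Green pair adapted to a general word metric,
and we use a counting estimate instead. Its scalar form is due to Naor and Tao
\cite{NT10} for trees, and to Fujiwara and Nevo \cite{FN25} for hyperbolic
groups. Their count carries over to projections.

\begin{lem}\label{count}
For every projection $E\in\cN$ of finite trace, every $r\ge1$ and every $t>0$,
$$D(A_rE;t)\le\frac{C\,\varphi(E)}{t^2\abs{B_r}} .$$
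\end{lem}

\begin{proof}
Fix $x\in\Gamma$ and a geodesic $[x,o]$. Suppose that $d(x,y)=n$ and
$\abs y-\abs x=j$. The Gromov product of $o$ and $y$ at $x$ is then $(n-j)/2$.
Since triangles are thin, $y$ lies within distance $(n+j)/2+C$ of the point of
$[x,o]$ at distance $(n-j)/2$ from $x$. So there are at most $Cq^{(n+j)/2}$ such
$y$. Summing over $n\le r$ and $j\le s$, we get for every real $s$
\begin{equation}\label{half}
\abs{\set{y: d(x,y)\le r,\ \abs y-\abs x\le s}}\le Cq^{(r+s)/2}.
\end{equation}

Let $E'=1_{(t,\infty)}(A_rE)$. It has finite trace, and we may assume that it
is non-zero. Then
$$t\,\varphi(E')\le\varphi(E'\cdot A_rE)
=\frac1{\abs{B_r}}\sum_{d(x,y)\le r}\tau\big(E'(x)E(y)\big).$$
For pairs with $\abs y-\abs x\le s$, bound the summand by $\tau(E'(x))$ and use
\eqref{half}. For the remaining pairs, bound it by $\tau(E(y))$ and use
\eqref{half} with $x$ and $y$ exchanged and $-s$ in place of $s$. The sum is at
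most
$$Cq^{r/2}\big(q^{s/2}\varphi(E')+q^{-s/2}\varphi(E)\big).$$
Choosing $q^s=\varphi(E)/\varphi(E')$ gives
$t\,\varphi(E')\le C\abs{B_r}^{-1/2}\sqrt{\varphi(E)\varphi(E')}$, which is the
claim.
\end{proof}

\begin{thm}[Hyperbolic groups]\label{hyp}
For every word metric on a non-elementary hyperbolic group, the ball averages
$A_r$, $r=1,2,\dots$, satisfy the summed inequality, and hence the one-sided
weak-type $(1,1)$ inequality.
\end{thm}

\begin{proof}
We follow the decomposition by heights in \cite{NT10}, with spectral
projections in place of level sets. Let $f\in L^1(\cN)$ be positive, and put
$$f_0=f\,1_{[0,1/2]}(f),\qquad E_n=1_{(2^{n-1},2^n]}(f),\qquad
h_r=f\,1_{(\abs{B_r}/2,\infty)}(f).$$
With $n$ ranging over $1\le2^n\le\abs{B_r}$, we have
$$f\le f_0+\sum_n2^nE_n+h_r .$$

For the first term, $\norm{A_rf_0}_\infty\le1/2$. For the last term, $A_rh_r$ is
an average of $\abs{B_r}$ translates of $h_r$. Its support is the supremum of
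their supports, so
$$D(A_rh_r;0)\le\abs{B_r}\,D(f;\abs{B_r}/2).$$
For the middle terms put $t_n=\frac1{16}(2^n/\abs{B_r})^{1/4}$, so that
$\sum_nt_n\le1/2$. By Lemma \ref{count},
$$D(2^nA_rE_n;t_n)\le C\Big(\frac{2^n}{\abs{B_r}}\Big)^{1/2}2^n\varphi(E_n).$$
Combining these bounds by \eqref{dist}, we obtain
$$D(A_rf;1)\le\abs{B_r}\,D(f;\abs{B_r}/2)
+C\sum_{1\le2^n\le\abs{B_r}}\Big(\frac{2^n}{\abs{B_r}}\Big)^{1/2}2^n\varphi(E_n).$$

Since $\abs{B_r}\asymp q^r$, for every $s>0$ we have
$$\sum_{r:\ \abs{B_r}<2s}\abs{B_r}\le Cs,\qquad
\sum_{r:\ \abs{B_r}\ge s}\Big(\frac s{\abs{B_r}}\Big)^{1/2}\le C .$$
Summing over $r$ therefore gives
$$\sum_{r\ge1}D(A_rf;1)\le C\varphi(f)+C\sum_{n\ge0}2^n\varphi(E_n)
\le C'\norm f_1 .\qedhere$$
\end{proof}

\section{Further problems}

Theorem \ref{green} applies to every finitely generated non-amenable group, but
the metric is determined by a random walk. For word metrics we have treated
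only hyperbolic groups.

\begin{question}
Suppose that the ball averages of a word metric on a non-amenable group
satisfy the scalar weak-type $(1,1)$ inequality. Must they satisfy it for
operator-valued functions?
\end{question}

On symmetric spaces our one-sided inequality is restricted to integer radii.
The passage to real radii in Theorem \ref{symm} uses the order relation, which
preserves only the two-sided inequality.

\begin{question}
What is the largest Orlicz space on which the family $A_r$, with $r\ge1$ real,
satisfies a one-sided weak-type inequality on the hyperbolic plane?
\end{question}

\end{document}
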